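\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{dfn}[thm]{Definition}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{ass}{Assumption}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{The Weyl Groupoid via Prime Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bice's theorem that the Weyl groupoid of a suitable *-semigroup in a *-ring is a locally compact \'etale groupoid, along with his characterisation of compact containment. Compactness is inherited, through a continuous map, from the Zariski spectrum of the ring generated by the *-squares. One of the original positivity hypotheses is also removed.
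\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background}

Kumjian \cite{Kumjian1986} and Renault \cite{Renault2008} obtain an \'etale groupoid from a Cartan subalgebra, and Exel \cite{Exel2008} obtains one from an inverse semigroup. Building on the filter description in \cite{LawsonLenz2013}, Bice \cite{Bice2021} placed the two constructions in a common framework. He attached a groupoid $\mathcal U(S)$ of ultrafilters to every `Weyl *-semigroup' $S$ and proved that
\begin{enumerate}
\item $\mathcal U(S)$ is \'etale, with Hausdorff unit space if $S$ has a zero, and
\item $\mathcal U(S)$ is locally compact if $S$ sits in a *-ring with enough lattice structure, in which case compact containment of basic open sets can also be described algebraically.
\end{enumerate}

In \cite{Bice2021}, the first result is deduced from a theory of atlases and cosets. The second requires estimates for norm-like functions, `trapping' lemmas, an orthogonality property of ultrafilters and an analysis of their covers. The sequel \cite{Bice2022} extends the \'etale theory to semigroups without involution, again through cosets. Ultrafilter groupoids for a different domination relation appear in \cite{BiceDHKR} and \cite{BCLM}, but these papers concern C*-algebras, where functional calculus is available.

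We prove both results directly from the definitions (Theorems \ref{Etale} and \ref{Containment} and Corollaries \ref{Hausdorff} and \ref{LocallyCompact}), with no cosets, trapping or analysis of covers. All we import are textbook facts about prime ideals and lattice ordered groups. The hypotheses are also slightly weaker than those of \cite{Bice2021} -- see Remark \ref{Weaker}. The coset groupoid and the Weyl bundle of \cite{Bice2021} play no role in the proof and will not be considered.

\subsection{Motivation}

Let $Y$ be a compact Hausdorff space and write $f\prec g$ when $f=fg$. The functions in a prime ideal $I\subseteq C(Y,\mathbb R)$ have exactly one common zero $y$, and $I$ contains every function vanishing near $y$ (see \cite[Ch 7]{GillmanJerison1960}). So if $f\notin I$ and $f\prec p\prec q$ then $y$ is in the closed support of $f$, hence $p(y)=1$, hence $q$ is $1$ near $y$. By Urysohn's lemma, every $q$ which is $1$ near $y$ arises like this. These functions make up the ultrafilter at $y$, which can thus be obtained by climbing two $\prec$-steps from the complement of $I$.

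This recipe does not mention $Y$. We will see that it produces all the unit ultrafilters in the abstract setting too. It is visibly continuous in $I$, so it carries compact sets of primes to compact sets of ultrafilters. The closest precedent we know is the continuous retraction of the prime spectrum onto the maximal spectrum studied by De Marco and Orsatti \cite{DeMarcoOrsatti1971}, although our rings are not required to have the property they assume.

\subsection{Outline}

After checking the basic rules for *-domination in \S\ref{Relations}, we multiply arbitrary filters in \S\ref{Filters} and read off the \'etale groupoid from the resulting semigroup. This adapts the treatment of inverse semigroups by Lenz \cite{Lenz2008} and Lawson, Margolis and Steinberg \cite{LMS2013}. In \S\ref{Order} and \S\ref{Lattice} we reduce the hypotheses on the *-ring to two order-free properties of the *-squares. From these we construct the map on primes in \S\ref{Primes} and derive the compactness results in \S\ref{Compactness}.

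\section{*-Semigroups}

\subsection{Relations}\label{Relations}

A \emph{*-semigroup} is a semigroup with a unary operation satisfying $a^{**}=a$ and $(ab)^*=b^*a^*$. Its \emph{*-squares} are the elements $a^*a$.

\begin{dfn}[\cite{Bice2021}]
A \emph{Weyl *-semigroup} is a *-semigroup $S$ with a *-subsemigroup $E$ such that $a^*Ea\subseteq E$, for all $a\in S$, and every *-square lies in the centre of $E$. On $S$ we define
\begin{align*}
\tag{Domination}a\prec b\qquad&\Leftrightarrow\qquad a=ab.\\
\tag{*-Domination}a\precsim b\qquad&\Leftrightarrow\qquad a\prec b^*b\quad\textrm{and}\quad ab^*\in E.
\end{align*}
\end{dfn}

\begin{ass}
\textbf{$(S,E)$ is a non-empty Weyl *-semigroup and $P$ is its set of *-squares.}
\end{ass}

Note that $\prec$ is transitive, that $a\precsim b$ implies $a^*a\prec b^*b$, and that $p\prec q$ implies $p\precsim q$ when $p,q\in P$. The next computations are essentially those of \cite[\S2.3]{Bice2021}.

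\begin{prp}
For all $a,b,c,d\in S$, $e\in E$ and $p\in P$,
\begin{align}
\label{Trans}a\precsim b\precsim c\qquad&\Rightarrow\qquad a\precsim c.\\
\label{Star}a\precsim b\qquad&\Rightarrow\qquad a^*\precsim b^*.\\
\label{Prod}a\precsim b\ \textrm{ and }\ c\precsim d\qquad&\Rightarrow\qquad ac\precsim bd.\\
\label{Shrink}a\precsim b\qquad&\Rightarrow\qquad ea,ae\precsim b.\\
\label{Above}a\precsim b\ \textrm{ and }\ a\prec p\qquad&\Rightarrow\qquad a\precsim bp.\\
\label{Below}e\prec b^*b\qquad&\Rightarrow\qquad be\precsim b.
\end{align}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[\eqref{Trans}] $ac^*=(ab^*)(bc^*)\in E$ and $ac^*c=ab^*bc^*c=ab^*b=a$.
\item[\eqref{Star}] $b^*a=b^*(ab^*)b\in E$ and $bb^*a=bb^*(ab^*)b=(ab^*)bb^*b=a$. Take adjoints.
\item[\eqref{Prod}] $ac(bd)^*=(ab^*)b(cd^*)b^*\in E$ and $a(cd^*)b^*bd=ab^*b(cd^*)d=ac$.
\item[\eqref{Shrink}] $eab^*\in E$ and $eab^*b=ea$. The claim for $ae$ follows by \eqref{Star}.
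\item[\eqref{Above}] $a(bp)^*=ab^*\in E$ and $ab^*bp=a$.
\item[\eqref{Below}] $beb^*\in E$ and $beb^*b=be$.\qed
\end{itemize}
\end{proof}

\subsection{Filters}\label{Filters}

We write $T^\precsim$ for the set of elements lying $\precsim$-above some element of $T\subseteq S$, and $T^\succsim$ for those lying below one. We abbreviate $\{a\}^\succsim$ to $a^\succsim$.

\begin{dfn}
A non-empty $D\subseteq S$ is \emph{directed} if, for all $a,b\in D$, some $c\in D$ satisfies $c\precsim a,b$. A \emph{filter} is a directed set $U$ with $U^\precsim\subseteq U$. An \emph{ultrafilter} is maximal among the filters other than $S$.
\end{dfn}

If $D$ is directed then $D^\precsim$ is a filter containing $D$. If $D'$ is also directed then, by \eqref{Prod}, so is $DD'$, and $(D^\precsim D'^\precsim)^\precsim=(DD')^\precsim$. Together with \eqref{Star}, this shows that the filters form a *-semigroup under the inclusion preserving operations
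\[U^*=\{u^*:u\in U\}\qquad\textrm{and}\qquad U\cdot V=(UV)^\precsim\supseteq UV.\]
Put $\mathsf s(U)=U^*\cdot U$ and $\mathsf r(U)=U\cdot U^*$.

\begin{prp}
For any filters $U$ and $V$,
\begin{gather}
\label{Regular}U\cdot U^*\cdot U=U.\\
\label{Grow}V\cap E\neq\emptyset\qquad\Rightarrow\qquad U\subseteq(V\cdot U)\cap(U\cdot V).\\
\label{Units}V\cap E\neq\emptyset\qquad\Leftrightarrow\qquad V=\mathsf s(V).
\end{gather}
\end{prp}

\begin{proof}
First, \eqref{Grow} is immediate from \eqref{Shrink}. As $U\cdot U^*$ meets $E$, it yields $\supseteq$ in \eqref{Regular}. Conversely, given $a,b,c\in U$, take $u,v\in U$ with $u\precsim v\precsim a,b,c$. Then $u\precsim vv^*v\precsim ab^*c$, by \eqref{Above}, \eqref{Star} and \eqref{Prod}, so $ab^*c\in U$. Finally, $\mathsf s(V)$ always meets $E$, while if $V$ meets $E$ then so does $V^*$, and \eqref{Grow} gives $V\subseteq V^*\cdot V\subseteq V\cdot V^*\cdot V=V$.\qed
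\end{proof}

By \eqref{Regular}, $\mathsf r(U)\cdot U=U=U\cdot\mathsf s(U)$ and, whenever $\mathsf s(U)=\mathsf r(V)$,
\[\mathsf s(U\cdot V)=V^*\cdot\mathsf r(V)\cdot V=\mathsf s(V)\qquad\textrm{and}\qquad\mathsf r(U\cdot V)=U\cdot\mathsf s(U)\cdot U^*=\mathsf r(U).\]
Restricting the product to such pairs therefore makes the filters a groupoid with inverse $U\mapsto U^*$. By \eqref{Units}, its units are the filters meeting $E$. Each unit $V$ satisfies $V\cdot V=V$ and so is a subsemigroup of $S$.

\begin{prp}\label{Ultra}
A filter $U$ is an ultrafilter if and only if $\mathsf s(U)$ is.
\end{prp}

\begin{proof}
For any filters $U\subseteq W$, \eqref{Grow} and \eqref{Regular} give
\[W\subseteq U\cdot U^*\cdot W\subseteq W\cdot W^*\cdot W=W.\]
Applied to $\mathsf s(U)\subseteq V$, this also gives $U^*\cdot U\cdot V=V$. Thus $W\mapsto U^*\cdot W$ is a bijection from the filters containing $U$ to those containing $\mathsf s(U)$, with inverse $V\mapsto U\cdot V$. But the ultrafilters are the filters contained in exactly two filters, if $S$ is a filter, and in exactly one otherwise.\qed
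\end{proof}

Ultrafilters are closed under the involution, by \eqref{Star}, so they form a subgroupoid.

\begin{dfn}[\cite{Bice2021}]
The \emph{Weyl groupoid} $\mathcal U=\mathcal U(S)$ is this groupoid of ultrafilters, topologised by the basis
\[\mathcal U_a=\{U\in\mathcal U:a\in U\}\qquad(a\in S).\]
Its unit space is denoted by $\mathcal U^0$.
\end{dfn}

\begin{thm}\label{Etale}
$\mathcal U$ is an \'etale topological groupoid. Indeed, for each $a\in S$, the source map is a homeomorphism from $\mathcal U_a$ onto the open set
\begin{equation}\label{Source}
\mathsf s[\mathcal U_a]=\bigcup\{\mathcal U_e:e\in E\textrm{ and }e\prec a^*a\}.
\end{equation}
\end{thm}

\begin{proof}
The inverse is continuous, as $\mathcal U_a^*=\mathcal U_{a^*}$. If $a\in U\cdot V$ then $uv\precsim a$, for some $u\in U$ and $v\in V$, and every product from $\mathcal U_u\times\mathcal U_v$ lies in $\mathcal U_a$. So the product is continuous and hence so is $\mathsf s$.

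If $U,W\in\mathcal U_a$ have the same source then $W=(W\cdot U^*)\cdot U\supseteq U$, by \eqref{Grow}, as $aa^*\in W\cdot U^*$. By symmetry, $U=W$. Thus $\mathsf s$ is injective on $\mathcal U_a$, and it only remains to prove \eqref{Source}, which shows that $\mathsf s$ is open.

If $U\in\mathcal U_a$ then we have $u\in U$ with $u\precsim a$, so $u^*u\in\mathsf s(U)\cap E$ and $u^*u\prec a^*a$. Conversely, say $V\in\mathcal U_e$, where $e\in E$ and $e\prec a^*a$. The set $D=V\cap e^\succsim$ is directed and $D^\precsim=V$. Each $v\in D$ equals $(ve^*)e$, so $v\in E$ and $a^*av=va^*a=v$. If $w\precsim v$ in $D$ then $aw\precsim av$, because
\[aw(av)^*=a(wv^*)a^*\in E\qquad\textrm{and}\qquad aw(av)^*av=awv^*v=aw.\]
So $aD$ is directed and $U=(aD)^\precsim$ is a filter, which contains $a$ by \eqref{Below}. By \eqref{Units},
\[\mathsf s(U)=(D^*a^*aD)^\precsim=(D^*D)^\precsim=\mathsf s(V)=V,\]
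and hence $U\in\mathcal U_a$, by Proposition \ref{Ultra}.\qed
\end{proof}

If $S$ has an absorbing element $0$ then $0=0^*0\in E$ and $0^\succsim=\{0\}$, while $0\precsim a$ for all $a\in S$. So a filter equals $S$ precisely when it contains $0$, and we can separate units as in \cite{Bice2021}.

\begin{cor}\label{Hausdorff}
If $S$ has an absorbing element then $\mathcal U^0$ is Hausdorff.
\end{cor}

\begin{proof}
For distinct $U,V\in\mathcal U^0$, the filter $U\cdot V$ contains both, by \eqref{Grow}, and so equals $S$. Thus $uv=0$, for some $u\in U$ and $v\in V$. As units are subsemigroups, $\mathcal U^0\cap\mathcal U_u\cap\mathcal U_v=\emptyset$.\qed
\end{proof}

\section{*-Rings}

Let $A$ be a *-ring, possibly without a unit, and let $A_\Sigma$ consist of the finite sums of *-squares in $A$. With $m$ and $n$ ranging over $\mathbb N=\{1,2,\dots\}$ and $\inf\emptyset=\infty$, the definitions in \cite{Bice2021} are
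\begin{gather*}
\lceil a\rceil=\sup_{b\in A}\inf\{m/n:mbb^*-nbab^*\in A_\Sigma\},\\
A^1=\{a\in A:\lceil a^*a\rceil,\lceil aa^*\rceil\leq1\},\qquad\quad a\leqslant b\ \Leftrightarrow\ \lceil a-b\rceil=0.
\end{gather*}

\begin{ass}\label{RingAss}
\textbf{$S$ is a *-subsemigroup of $A$ contained in the unit ball $A^1$ and, for all $a\in A$,}
\begin{align*}
\tag{Archimedean}\label{Arch}\lceil-a\rceil=0\qquad&\Rightarrow\qquad\lceil a\rceil<\infty.\\
\tag{Infinitesimal-Free}\label{Inf}\lceil a\rceil=\lceil-a\rceil=0\qquad&\Rightarrow\qquad a=0.\\
\tag{Proper}\label{Proper}aa^*=0\qquad&\Rightarrow\qquad a=0.
\end{align*}
\end{ass}

\subsection{Order Structure}\label{Order}

We adjoin a new unit, whether or not $A$ has one, to obtain the *-ring $\widetilde A=\mathbb Z\oplus A$. Domination is defined on $\widetilde A$ by the same formula. The order can be extended too.

\begin{prp}\label{Preorder}
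The relation $\leqslant$ is a partial order on $A$. It extends to a translation invariant preorder on $\widetilde A$ such that
\begin{enumerate}
\item $0\leqslant1$, and $a\leqslant b$ implies $cac^*\leqslant cbc^*$, for all $a,b,c\in\widetilde A$.
\item If $0\leqslant a\in A$ then $a=a^*$ and $a\leqslant k$, for some $k\in\mathbb N$.
\item $0\leqslant p\leqslant1$, for all $p\in P$.
\end{enumerate}
\end{prp}

\begin{proof}
Consider the cone
\[C=\{a\in\widetilde A:\forall b\in A\ \exists n\in\mathbb N\ (nbab^*\in A_\Sigma)\}.\]
It contains $0$ and $1$, is closed under sums and under $a\mapsto cac^*$ for $c\in\widetilde A$, and contains $a$ whenever it contains $na$ for some $n\in\mathbb N$. For $a\in A$,
\begin{equation}\label{Cone}
\lceil a\rceil<m/n\qquad\Rightarrow\qquad m-na\in C\qquad\Rightarrow\qquad\lceil a\rceil\leq m/n.
\end{equation}
The second implication is clear. For the first, given $b\in A$, take $j/k<m/n$ with $jbb^*-kbab^*\in A_\Sigma$ and note that
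\[kb(m-na)b^*=(km-jn)bb^*+n(jbb^*-kbab^*)\in A_\Sigma.\]
So we extend $\leqslant$ by declaring that $a\leqslant b$ when $1+n(b-a)\in C$, for all $n\in\mathbb N$. This is translation invariant and makes every element of $C$ positive. It is transitive, as $2(1+n(a+b))=(1+2na)+(1+2nb)$, and it is antisymmetric on $A$, by \eqref{Inf}.
\begin{enumerate}
\item Write $c=j+x$ with $j\in\mathbb Z$ and $x\in A$. By \eqref{Arch} and \eqref{Cone}, $h-xx^*\in C$, for some $h\in\mathbb N$. With $k=2j^2+2h$, we get $k-cc^*=(j-x)(j-x)^*+2(h-xx^*)\in C$. If $0\leqslant a$ then $0\leqslant cac^*$ because, for all $n\in\mathbb N$,
\[k(1+ncac^*)=(k-cc^*)+c(1+kna)c^*\in C.\]
\item The bound comes from \eqref{Arch} and \eqref{Cone}. As $1+a\in C$, for each $b\in A$ we have $n\in\mathbb N$ making $nb(1+a)b^*$ self-adjoint, i.e.\ $nb(a-a^*)b^*=0$. So $\pm(a-a^*)\in C$ and hence $a=a^*$.
\item As $S\subseteq A^1$, we have $\lceil p\rceil<(n+1)/n$ and hence $1+n(1-p)\in C$, for all $n\in\mathbb N$.\qed
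\end{enumerate}
\end{proof}

The identity used next is familiar from the classical proof that commuting positive operators have a positive product (see \cite[\S104]{RieszNagy1955}).

\begin{prp}
For all $x,y\in A$, $c\in\widetilde A$ and $k\in\mathbb N$,
\begin{align}
\label{Square}0\leqslant x\leqslant k\qquad&\Rightarrow\qquad kx^2\leqslant k^2x.\\
\label{Kill}0\leqslant x\leqslant y\ \textrm{ and }\ cy=0\qquad&\Rightarrow\qquad cx=0.
\end{align}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[\eqref{Square}] $k^2x-kx^2=x(k-x)x+(k-x)x(k-x)\geqslant0$.
\item[\eqref{Kill}] Taking $k\geqslant x$, we get $0\leqslant(cx)(cx)^*\leqslant kcx^2c^*\leqslant k^2cxc^*\leqslant k^2cyc^*=0$. Now apply \eqref{Proper}.\qed
\end{itemize}
\end{proof}

\subsection{Lattice Structure}\label{Lattice}

\begin{ass}\label{LatticeAss}
\textbf{$L$ is a commutative *-subring of $A$ which contains $P$ and is a lattice under $\leqslant$. Moreover, for all $x\in L$ and $p\in P$,}
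\[\tag{Hereditary}\label{Her}0\leqslant x\leqslant p\qquad\Rightarrow\qquad x\in S.\]
\end{ass}

In particular, $0\in S$. Additively, $L$ is a lattice ordered abelian group. So, with $z_+=z\vee0$ and $z_-=(-z)\vee0$, every $z\in L$ satisfies $z=z_+-z_-$ and $nz_+\wedge nz_-=0$, for all $n\in\mathbb N$ (see \cite[Ch XIII \S\S3--4]{Birkhoff1967}). It follows that the elements of $L$ are self-adjoint, so $x^2\in P$ whenever $x\in L\cap S$.

\begin{prp}\label{Disjoint}
$z_+z_-=0$, for all $z\in L$.
\end{prp}

\begin{proof}
Let $x=z_+$ and $y=z_-$, and take $k\in\mathbb N$ above $x$, $y$, $x^2$ and $y^2$. By \eqref{Square}, $0\leqslant(xy)^2=xy^2x\leqslant kx^2\leqslant k^2x$. Symmetrically, $(xy)^2\leqslant k^2y$. As $k^2x\wedge k^2y=0$, \eqref{Proper} yields $xy=0$.\qed
\end{proof}

The following proposition is all that we need from the order. The interpolants in its proof are the ones used in \cite[\S3.3]{Bice2021}, applied here to a finite join.

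\begin{prp}\label{Two}
The *-squares have the following properties.
\begin{description}
\item[\normalfont(Complements)] If $p,q\in P$ then $p^4(1-q)^2\in P$.
\item[\normalfont(Interpolation)] If $q\in P$ dominates every element of a finite set $F\subseteq P$ then there are $r,s\in P$ with $r\prec s\prec q$ such that, for all $a\in\widetilde A$,
\[a\prec p\in F\qquad\Rightarrow\qquad a\prec r.\]
\end{description}
\end{prp}

\begin{proof}
As $0\leqslant p(1-q)p\leqslant p^2$, \eqref{Her} gives $p^2(1-q)\in L\cap S$. Squaring proves (Complements).

For (Interpolation), each $p\in F$ satisfies $p=qpq\leqslant q^2\leqslant q$, by \eqref{Square}. So $m=\bigvee(F\cup\{0\})$ lies below both $q$ and $\sum F$. Let
\[z=2m-q,\qquad x=z_+\qquad\textrm{and}\qquad y=q-z_-=2m\wedge q.\]
Then $0\leqslant x\leqslant m\leqslant y\leqslant q$, so $x,y\in S$. As $y\leqslant2\sum F$ and $(1-q)\sum F=0$, \eqref{Kill} gives $x,y\prec q$. By Proposition \ref{Disjoint}, $xy=xq=x$, so $x\prec y\prec q$. If $a\prec p\in F$ then $a(q-p)=0$, while
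\[0\leqslant q-x\leqslant q-z=2(q-m)\leqslant2(q-p).\]
So \eqref{Kill} gives $ax=aq=a$. We may thus take $r=x^2$ and $s=y^2$.\qed
\end{proof}

\subsection{Prime Ideals}\label{Primes}

Let $R$ be the subring of $\widetilde A$ generated by $P$ and $1$. It is commutative and consists of self-adjoint elements. Let $X$ be its set of prime ideals. We use two standard facts, where compact sets need not be Hausdorff.
\begin{description}
\item[\normalfont(Zariski)] The sets $X_x=\{I\in X:x\notin I\}$, for $x\in R$, form a basis for a topology on $X$, in which each $X_x$ is compact \cite[Ch 1 Exercise 17]{AtiyahMacdonald1969}.
\item[\normalfont(Krull)] An ideal disjoint from a multiplicative submonoid of $R$ is contained in a prime ideal disjoint from that submonoid \cite[Theorem 1.2]{Matsumura1986}.
\end{description}

\begin{dfn}
For $I\in X$, let $V_I=D_I^\precsim$, where
\[D_I=\{q\in P:x\prec p\prec q,\textrm{ for some }x\in R\setminus I\textrm{ and }p\in P\}.\]
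\end{dfn}

\begin{thm}\label{PrimeMap}
The assignment $I\mapsto V_I$ is a continuous map from $\{I\in X:D_I\neq\emptyset\}$ onto $\mathcal U^0$. Moreover, $V_I\cap I=\emptyset$ and, for all $b\in S$,
\begin{equation}\label{InSource}
b^*b\in D_I\qquad\Rightarrow\qquad V_I\in\mathsf s[\mathcal U_b].
\end{equation}
\end{thm}

\begin{proof}
Fix $I\in X$ with $D_I\neq\emptyset$. Given $q,q'\in D_I$, (Interpolation) provides $x,x'\in R\setminus I$ and $r,s,r',s'\in P$ with $x\prec r\prec s\prec q$ and $x'\prec r'\prec s'\prec q'$. Then $xx'\notin I$ and
\[xx'\prec(rr')^2\prec(ss')^2\prec q,q'.\]
So $(ss')^2\in D_I$, and $D_I$ is directed with respect to $\prec$, hence also $\precsim$. Thus $V_I$ is a filter containing $D_I\subseteq E$, so it is a unit. If $v\in V_I\cap R$ then $x\prec q\prec v^2$, for some $x\in R\setminus I$ and $q\in D_I$. So $x=xv^2$ and $v\notin I$. This shows that $V_I\cap I=\emptyset$ and, in particular, $V_I\neq S$.

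Next note that, for any element $v$ of any unit filter $V$, there is a chain
\begin{equation}\label{Chain}
\cdots\prec p_2\prec p_1\prec p_0\precsim v\qquad\textrm{with all }p_n\in V\cap P.
\end{equation}
Indeed, as $V=V^*\cdot V$ is directed, some $w_0\in V$ satisfies $w_0^*w_0\precsim v$. Choose $w_{n+1}\precsim w_n$ in $V$ and let $p_n=w_n^*w_n$. Observe that $p_2\notin I$ implies $v\in V_I$.

\emph{Maximality.} Suppose $V\supsetneqq V_I$ is a filter, necessarily a unit. Take a chain \eqref{Chain} below some $v\in V\setminus V_I$. Then $p_2\in I$ and so $1-p_2\notin I$. As $D_I\neq\emptyset$, we have $x\prec p\prec q$, for some $x\in R\setminus I$ and $p,q\in P$. Now $1-p_2\prec1-p_3\prec1-p_4$, so
\[I\not\ni x(1-p_2)\prec p^4(1-p_3)^2\prec q^4(1-p_4)^2.\]
By (Complements), $q^4(1-p_4)^2\in D_I\subseteq V$. Multiplying by $p_5\in V$ gives $0\in V$, so $V=S$. Thus $V_I\in\mathcal U^0$. If $b^*b\in D_I$ then $\prec$-directedness provides $e\in D_I$ with $e\prec b^*b$, so \eqref{InSource} follows from \eqref{Source}.

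\emph{Surjectivity.} If $V\in\mathcal U^0$ then $(V\cap R)\cup\{1\}$ is a multiplicative monoid omitting $0$. By (Krull), it is disjoint from some $I\in X$. Then \eqref{Chain} shows that $V\subseteq V_I$, so $D_I\neq\emptyset$ and $V=V_I$.

\emph{Continuity.} The set $\{I\in X:v\in V_I\}$ is the union of those $X_x$ for which $x\prec p\prec q\precsim v$, for some $p,q\in P$.\qed
\end{proof}

\subsection{Compactness}\label{Compactness}

\begin{cor}\label{LocallyCompact}
If $a\precsim b$ then $\mathcal U_a\subseteq K\subseteq\mathcal U_b$, for some compact $K$. Consequently, the Weyl groupoid is locally compact.
\end{cor}

\begin{proof}
Apply (Interpolation) to $a^*a\prec b^*b$ to obtain $r\prec s\prec b^*b$. Then $b^*b\in D_I$, for all $I\in X_r$. By (Zariski) and Theorem \ref{PrimeMap},
\[K'=\{V_I:I\in X_r\}\]
is a compact subset of $\mathsf s[\mathcal U_b]$. If $U\in\mathcal U_a$ then $\mathsf s(U)=V_I$, for some $I\in X$. Taking $u\in U$ with $u\precsim a$, we have $u^*u\in V_I$ and so $u^*u\notin I$. But $u^*u\prec a^*a$ implies $u^*u=u^*ur$, so $I\in X_r$. Thus $\mathsf s[\mathcal U_a]\subseteq K'$. Let $K$ be the preimage of $K'$ under the homeomorphism $\mathsf s|_{\mathcal U_b}$, and note that $\mathcal U_a\subseteq\mathcal U_b$.

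Every $U\in\mathcal U_b$ contains some $a\precsim b$, so $U$ has a compact neighbourhood within $\mathcal U_b$.\qed
\end{proof}

To characterise compact containment, we use a partition of unity in $R$.

\begin{prp}\label{Partition}
If $\mathcal U_a\subseteq\mathcal U_d$ and $g\in a^{\succsim\succsim}$ then $g\prec d^*d$ and $gd^*$ lies in the additive group generated by $E$.
\end{prp}

\begin{proof}
Say $g\precsim h\precsim a$, so $g\prec h^*h\prec a^*a$. By (Interpolation), we have $r,s\in P$ with $g\prec r\prec s\prec a^*a$. Any $I\in X$ containing $1-r$ omits $r$, so $V_I=\mathsf s(U)$, for some $U\in\mathcal U_a\subseteq\mathcal U_d$, by \eqref{InSource}. This $U$ contains some $t\precsim a,d$, and then $t^*t\in V_I$, so $t^*t\notin I$.

By (Krull), the element $1-r$ and the elements $t^*t$ with $t\precsim a,d$ therefore generate $R$ as an ideal. Express $1$ in terms of these generators and multiply on the left by $g$, which annihilates $1-r$. We obtain a finite sum
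\[g=\sum_i\pm g_it_i^*t_i,\]
where $t_i\precsim a,d$ and each $g_i$ is $g$ times a (possibly empty) product of *-squares. Each term is dominated by $d^*d$, so $g$ is too. Also $g_i\precsim a$, by \eqref{Shrink}, so
\[g_it_i^*t_id^*=(g_ia^*)(at_i^*)(t_id^*)\in E.\qed\]
\end{proof}

Write $O\Subset N$ if every open cover of $N$ has a finite subfamily covering $O$.

\begin{thm}\label{Containment}
For all $a,b\in S$,
\[\exists c\precsim b\ (a^{\succsim\succsim}\subseteq c^{\succsim\succsim})\qquad\Rightarrow\qquad\mathcal U_a\Subset\mathcal U_b.\]
The converse holds if $ab^*\in E$, or if $E$ is the intersection of $A^1$ with the *-subring generated by $E$.
\end{thm}

\begin{proof}
Every $U\in\mathcal U_a$ meets $a^{\succsim\succsim}$. So the left side gives $\mathcal U_a\subseteq\mathcal U_c$, and Corollary \ref{LocallyCompact} applies.

Conversely, assume $\mathcal U_a\Subset\mathcal U_b$. The sets $\mathcal U_f$ with $f\precsim b$ cover $\mathcal U_b$, so finitely many $\mathcal U_{f_1},\dots,\mathcal U_{f_n}$ of them cover $\mathcal U_a$. Apply (Interpolation) to $\{f_1^*f_1,\dots,f_n^*f_n\}$ and $b^*b$ to obtain $r\prec s\prec b^*b$, and let $d=br$ and $c=bs$. By \eqref{Below}, $c,d\precsim b$, and then $d\precsim c$, by \eqref{Above}. If $u\precsim f_i$ then $u\precsim b$ and $u\prec r$, so $u\precsim d$, again by \eqref{Above}. Hence $\mathcal U_a\subseteq\mathcal U_d$.

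Now take $g\in a^{\succsim\succsim}$. By Proposition \ref{Partition}, $g\prec d^*d$ and $gd^*$ lies in the *-subring generated by $E$. As $gd^*\in S\subseteq A^1$, the second hypothesis gives $gd^*\in E$. So does the first, as $gd^*=(ga^*)(ab^*)(bd^*)$. In either case $g\precsim d\precsim c$.\qed
\end{proof}

\begin{rmk}\label{Weaker}
In addition to Assumptions \ref{RingAss} and \ref{LatticeAss}, \cite{Bice2021} requires one of two positivity conditions. Either each positive element of $L$ must have a positive integer multiple which is a sum of *-squares from $L$, or $A$ must be unital with every self-adjoint product of two positive elements positive. We needed neither, thanks to \eqref{Square}. The condition $a,b\in S^\succsim$, which accompanies $ab^*\in E$ in the original version of Theorem \ref{Containment}, was not needed either. In fact, Theorem \ref{PrimeMap} and Corollary \ref{LocallyCompact} do not use the order at all. They hold for a Weyl *-semigroup in an arbitrary *-ring, provided it contains $0$ and satisfies (Complements) and (Interpolation).
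\end{rmk}

\end{document}
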